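\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rh}{\rightharpoonup}

\title{The exact range of the Pelletier--Ressayre\\ hidden symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all irreducible representations $V$ of $\GL_n$ such that
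$V\otimes W$ and $V^*\otimes W$ have the same multiset of multiplicities for
every irreducible $W$. Self-dual and near-rectangular highest weights were
known to have this property. Up to duality and twists by the determinant, the
remaining ones are the partitions with two rows, the partitions with two
columns, the hooks, and one further family for $n=4$.

\medskip\noindent\textbf{MSC2020 Mathematics Subject Classifications:} 05E05, 05E10, 22E46.
\end{abstract}

\tableofcontents

\section*{***}

Let $V$ and $W$ be irreducible representations of $\GL_n(\mathbb{C})$. The
multiplicities in $V\otimes W$ are Littlewood--Richardson coefficients, and
dualizing $V$ alone usually changes the decomposition completely.
Nevertheless, Coquereaux and Zuber showed that it preserves the sum of the
multiplicities \cite{CZ11} and the sum of their squares \cite{CZ14}. For $n=3$
it even preserves their multiset, while in higher rank there are
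counterexamples \cite{CZ14}.

Pelletier and Ressayre \cite{PR22} conjectured that, for any $n$, the multiset
is preserved whenever the highest weight $\lambda$ of $V$ is
\emph{near-rectangular}, that is, $\lambda_2=\cdots=\lambda_{n-1}$. Grinberg
\cite{Gri21} proved this by means of a piecewise-linear involution related to
the birational R-matrix. Apart from the trivial self-dual case, we know of no
other family of weights for which the symmetry has been established.

In this paper we find all $\lambda$ for which the symmetry holds for every $W$.
There are four more families. Partitions with two rows or two columns are
handled by letting Grinberg's involution act on a cylinder. Hooks are handled
by the classical fact that the trace of a word in two $2\times2$-matrices is
invariant under reversal. The fourth family, $\lambda=(p,2,1,0)$, exists only
for $n=4$.

Most of the work goes into showing that the list is complete. We choose $W$ so
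that the two multisets can differ only along a few faces of the weight polytope
of $V$, and we compute the difference there.

\section{Notations}\label{sec.not}

We let $\N=\{0,1,2,\ldots\}$, and $\one(\mathcal{A})\in\{0,1\}$ is the truth
value of a statement $\mathcal{A}$.

\begin{itemize}
\item As in \cite{Gri21}, a \emph{snake} is a weakly decreasing tuple
$\lambda\in\Z^n$. It indexes an irreducible $\GL_n$-module $V(\lambda)$, whose
dual is $V(\lambda^\vee)$ with $\lambda^\vee=(-\lambda_n,\ldots,-\lambda_1)$.
To \emph{shift} $\lambda$ means to add one integer to all its entries. We write
$|\lambda|$ for the sum of the entries and $m^k$ for $k$ entries equal to $m$.

\item The \emph{labels} of $\lambda$ are $a_i=\lambda_i-\lambda_{i+1}$. When
shifts do not matter, we write
$\lambda=[a_1,\ldots,a_{n-1}]=\sum_i a_i\omega_i$. Duality reverses the labels.
The \emph{range} of $\lambda$ is $\lambda_1-\lambda_n$, and its \emph{interior}
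is $(\lambda_2,\ldots,\lambda_{n-1})$.

\item We write $\eta\prec\lambda$ if
$\lambda_1\geq\eta_1\geq\lambda_2\geq\cdots\geq\eta_{n-1}\geq\lambda_n$. The
restriction of $V(\lambda)$ to $\GL_{n-1}$ is
$\bigoplus_{\eta\prec\lambda}V(\eta)$.

\item The multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$ is
$c_{\lambda,\mu}^\nu$; it is $0$ if $\nu$ is not a snake. We let
$\M(\lambda,\mu)$ be the multiset of the nonzero $c_{\lambda,\mu}^\nu$. For
$\phi:\Z\to\Z$ with $\phi(0)=0$, we set
$M_\phi(\lambda,\mu)=\sum_\nu\phi(c_{\lambda,\mu}^\nu)$. We mainly use
$\phi_0(t)=\one(t>0)$ and $\phi_3(t)=t^3$.
\end{itemize}

We need two classical formulas. Let $U$ be a finite-dimensional rational
$\GL_n$-module with weight spaces $U_\beta$, let $E_1,\ldots,E_{n-1}$ be the
raising operators, and let $\mu$ be a snake. By \cite[Theorem 2.1]{PRV67}, for
each $\beta\in\Z^n$ the multiplicity of $V(\mu+\beta)$ in $U\otimes V(\mu)$ is
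\begin{equation}\label{eq.prv}
\dim\{v\in U_\beta \mid E_i^{\mu_i-\mu_{i+1}+1}v=0\text{ for all }i\}.
\end{equation}
The same holds for products of general linear groups. If $\mu+\beta$ is a
snake, then Weyl's character formula shows that this multiplicity also equals
\begin{equation}\label{eq.bk}
\sum_{w\in\mathfrak{S}_n}(-1)^w\dim U_{\beta+x-wx},
\end{equation}
where $x_j=\mu_j+n-j$ and $(wx)_j=x_{w(j)}$ (the Brauer--Klimyk formula).

\section{The theorem}

\begin{definition}
A snake $\lambda\in\Z^n$ is \emph{good} if
$\M(\lambda,\mu)=\M(\lambda^\vee,\mu)$ for all snakes $\mu\in\Z^n$.
\end{definition}

We have $\M(\lambda,\mu)=\M(\mu,\lambda)=\M(\lambda^\vee,\mu^\vee)$. Hence
$\lambda$ is good if and only if $\M(\lambda,\mu)=\M(\lambda,\mu^\vee)$ for all
$\mu$. Goodness is unaffected by shifts and by duality.

\begin{theorem}\label{thm.main}
Let $n\geq2$. A snake $\lambda\in\Z^n$ is good if and only if $\lambda$ or
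$\lambda^\vee$ has one of the following forms, where $a,b\in\N$:
\begin{enumerate}
\item[\textbf{(G1)}] its labels form a palindrome;
\item[\textbf{(G2)}] $[a,0,\ldots,0,b]$ (near-rectangular);
\item[\textbf{(G3)}] $[a,b,0,\ldots,0]$ (at most two rows);
\item[\textbf{(G4)}] its labels sum to at most $2$ (at most two columns);
\item[\textbf{(G5)}] $a\omega_1+\omega_r$ with $1\leq r\leq n-1$ (a hook);
\item[\textbf{(G6)}] $n=4$ and the labels are $[a,1,1]$.
\end{enumerate}
\end{theorem}

Type (G1) is trivially good, and type (G2) is good by
\cite[Theorem 2.3]{Gri21}. A partition with $\lambda_n=0$ has one of the forms
(G3), (G4), (G5) exactly when its diagram does not contain $(3,2,1)$.

\begin{example}
For $n=4$, the snake $[a,b,c]$ is good if and only if $abc=0$, or $a=c$, or
$b=\min\{a,c\}=1$. Thus $(4,2,1,0)$ is good and $(5,3,1,0)$ is not. The
partition $(3,2,1)$ is good for $n\leq4$, but for no larger $n$.
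\end{example}

\section{Four new families}\label{sec.pos}

\subsection{Two rows and two columns}

Let $N\geq2$ and $u,x\in\Z^N$, with indices read modulo $N$. Following
\cite[\S 4.5]{Gri21}, define $y=\mathbf{f}_u(x)\in\Z^N$ by
\begin{gather*}
\tau_j=\min_{0\leq r<N}\,(x_{j+1}+\cdots+x_{j+r}+u_{j+r+1}+\cdots+u_{j+N-1}),\\
y_i=u_i+u_{i-1}+\tau_{i-1}-x_{i+1}-\tau_{i+1}.
\end{gather*}
The tropical case of \cite[Theorem 3.11]{Gri21} states that $\mathbf{f}_u$ is
an involution, that $|x|+|y|=2|u|$, and that
\begin{gather}
\min\{u_i,x_i\}-\max\{u_{i+1},x_{i+1}\}
=\min\{u_i,y_i\}-\max\{u_{i+1},y_{i+1}\}\quad\text{for all }i,\label{eq.g1}\\
\sum_{i=1}^N\bigl(\min\{u_i,y_i\}-\min\{u_i,x_i\}\bigr)=|u|-|x|.\label{eq.g2}
\end{gather}

Now fix $k\geq1$, and extend each $\mu\in\Z^N$ by the rule $\mu_{i+N}=\mu_i-k$
instead. Then \eqref{eq.g1} still holds for all $i\in\Z$, since for $i=N$ both
sides increase by $k$. Write $\nu\rh\mu$ if $\nu_i\geq\mu_i\geq\nu_{i+1}$ for
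all $i\in\Z$. Define a bijection $\psi_\mu:\Z^N\to\Z^N$, $\nu\mapsto\gamma$, by
\[
(\gamma_N+k,\gamma_1,\ldots,\gamma_{N-1})
=\mathbf{f}_\mu(\nu_2,\ldots,\nu_N,\nu_1-k).
\]
The next proof adapts the translation argument of \cite[\S 4.5]{Gri21}.

\begin{lemma}\label{lem.cyl}
Let $\gamma=\psi_\mu(\nu)$ and $p,q\in\Z$. The $\eta$ with $\nu\rh\eta\rh\mu$,
$|\eta|-|\mu|=p$ and $|\nu|-|\eta|=q$ are equinumerous with the $\zeta$ with
$\mu\rh\zeta\rh\gamma$, $|\mu|-|\zeta|=q$ and $|\zeta|-|\gamma|=p$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.cyl}]
Put $x_i=\nu_{i+1}$ and $y_i=\gamma_{i-1}$, so that $y=\mathbf{f}_\mu(x)$. The
conditions $\nu\rh\eta\rh\mu$ and $\mu\rh\zeta\rh\gamma$ say, respectively, that
\[
\max\{\mu_{i+1},x_{i+1}\}\leq\eta_{i+1}\leq\min\{\mu_i,x_i\},\qquad
\max\{\mu_{i+1},y_{i+1}\}\leq\zeta_i\leq\min\{\mu_i,y_i\}
\]
for all $i$. By \eqref{eq.g1}, the translation
$\zeta_i=\eta_{i+1}+\min\{\mu_i,y_i\}-\min\{\mu_i,x_i\}$ matches their
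solutions. Since $|x|=|\nu|-k$ and $|y|=|\gamma|+k$, we have
$|\nu|+|\gamma|=2|\mu|$, and \eqref{eq.g2} gives $|\zeta|=|\eta|+|\mu|-|\nu|$.
So the size conditions match too.
\end{proof}

\begin{proposition}\label{prop.two}
Snakes of types (G3) and (G4) are good. Moreover, if $\lambda=(p,q,0^{n-2})$,
$N=n$ and $k>\mu_1-\mu_n+p+q$, then
$c_{\lambda,\mu}^\nu=c_{\lambda^\vee,\mu}^{\psi_\mu(\nu)}$ for all $\nu\in\Z^n$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.two}]
For such $k$, the inequalities involving $k$ hold automatically in chains of
total size $p+q$. By the Pieri rules, the two numbers in Lemma \ref{lem.cyl}
are then the multiplicities of $V(\nu)$ and $V(\gamma)$ in the product of
$V(\mu)$ with $h_ph_q$ and with its dual. The same applies to $(p+1,q-1)$. Now
use $s_\lambda=h_ph_q-h_{p+1}h_{q-1}$.

If $\lambda$ has columns of lengths $p\geq q$, then
$s_\lambda=e_pe_q-e_{p+1}e_{q-1}$. Shift $\mu$ so that $\mu_n\geq2$, and apply
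Lemma \ref{lem.cyl} to the conjugate partition $\mu'$, with $N=\mu_1+2$ and
$k=n$. Here $\mu'_0=\mu'_1=\mu'_2=n$ and $\mu'_{N-1}=\mu'_N=\mu'_{N+1}=0$.
Hence the chains in the lemma are exactly the conjugates of the ways of adding
two vertical strips to $\mu$ within $n$ rows, and of removing two vertical
strips from $\mu$. The Pieri rules for the $e_i$ finish the proof as before.
\end{proof}

\subsection{Hooks}

\begin{proposition}\label{prop.hook}
Snakes of type (G5) are good.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.hook}]
Shift $\mu$ so that it is a partition. By the Pieri rules, the coefficient of
$s_\nu$ in $s_\mu\sum_{i,j}e_ih_jt^iu^j$ vanishes unless $\nu/\mu$ is a skew
shape with no $2\times2$-square. In that case it is $(t+u)^dt^{r-d}u^{c-d}$,
where $\nu/\mu$ has $d$ components, $r$ nonempty rows and $c$ nonempty columns.
Also,
\[
\sum_{i,j\geq0}e_ih_jt^iu^j=1+(t+u)\sum_{i,j\geq0}s_{(j+1,1^i)}t^iu^j.
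\]
So for a fixed hook $\lambda$, the number $c_{\lambda,\mu}^\nu$ is a function
of $(d,r,c)$. It suffices to show that $\Gamma_\mu=\sum z^dt^ru^c$, summed over
these $\nu$ with at most $n$ rows, satisfies $\Gamma_\mu=\Gamma_{\mu^\vee}$.

Let $X=\{\mu_i-i\mid1\leq i\leq n\}$. Our $\nu$ correspond to the families of
$d$ disjoint integer intervals whose left ends lie in $X$ and whose right ends
do not: each left end is moved to its right end. The intervals cover $r$
elements and $c$ non-elements of $X$. Reading from $\min X$ to $\max X$, write
$\mathsf P$ for each element and $\mathsf Q$ for each non-element, and let
$\mathsf W$ be the resulting product of the matrices
\[
\mathsf P=\begin{pmatrix}1&zt\\0&t\end{pmatrix},\qquad
\mathsf Q=\begin{pmatrix}1&0\\u&u\end{pmatrix}.
\]
These are transfer matrices for the two states ``outside'' and ``inside an
interval''. Therefore, as power series in $u$,
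\[
\Gamma_\mu=\mathsf W_{1,1}+\mathsf W_{1,2}\frac{u}{1-u}
=\lim_{K\to\infty}\operatorname{tr}(\mathsf W\mathsf Q^K).
\]
Passing to $\mu^\vee$ reverses the word $\mathsf W$, which does not change
these traces. Indeed,
$\mathsf J=\left(\begin{smallmatrix}u(1-t)&ztu\\ztu&zt(u-1)\end{smallmatrix}\right)$
has nonzero determinant and satisfies
$\mathsf J\mathsf P=\mathsf P^T\mathsf J$ and
$\mathsf J\mathsf Q=\mathsf Q^T\mathsf J$.
\end{proof}

\subsection{A long first row for $n=4$}

Let $n=4$, fix $\phi$, and fix a partition $\tau=(\tau_1,\tau_2,\tau_3)$ with
$\ell=\tau_1\geq1$. For a snake $\mu=[g_2,g_3,g_4]$, set $g_1=\infty$, and call
$j$ \emph{wide} if $g_j\geq\ell-1$.

\begin{lemma}\label{lem.long}
\textbf{(a)} There are power series $G_J(q)$, indexed by the sets
$J\subseteq\{2,3,4\}$ of wide indices, such that
\[
M_\phi((p,\tau),\mu)=\Bigl(\text{coefficient of }q^{p+|\tau|}\text{ in }
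\sum_JG_J(q)\prod_{j\in J}q^{g_j}\Bigr)
\]
whenever $p\geq\ell$ and $p+|\tau|>4(\ell-1)$. They depend on $\mu$ only
through the set of wide indices and the values $g_j$ at the other indices.

\textbf{(b)} If all indices are wide, then $G_{\{2\}}=G_{\{4\}}$ and
$G_{\{2,3\}}=G_{\{3,4\}}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.long}]
\textbf{(a)} Any $\beta\in\N^4$ with $|\beta|=p+|\tau|$ has an entry $\geq\ell$,
say $\beta_1$. Deleting the $1$'s from a tableau of shape $(p,\tau)$ and
content $\beta$ leaves a row and a disjoint copy of $\tau$. Thus
$\dim V(p,\tau)_\beta=\sum_\gamma\dim V(\tau)_\gamma$, summed over all
$\gamma\leq(\beta_2,\beta_3,\beta_4)$ (entrywise). Consequently
$\dim V(p,\tau)_\beta$ is a symmetric function, independent of $p$, of the
\emph{truncated entries} $\min\{\beta_j,\ell\}$. We extend this function by
zero to all other arguments.

Write $\nu=\mu+k$. By the Littlewood--Richardson rule, $c_{(p,\tau),\mu}^\nu$
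vanishes unless $\nu/\mu$ is a skew shape in which adjacent rows share at most
$\ell$ columns. So we may assume that $0\leq k_j\leq g_j+\ell$. For non-wide
$j$, the \emph{state} of $k_j$ is its value. For wide $j$, we use the states
below, listed with the generating functions $\sum q^{k_j}$, where $Y_j=q^{g_j}$
and $Y_1=0$:
\begin{itemize}
\item one \emph{low} state for each value $k_j<\ell$, contributing $q^{k_j}$;
\item one \emph{middle} state $\ell\leq k_j\leq g_j$, contributing
$(q^\ell-qY_j)/(1-q)$;
\item one \emph{high} state $k_j=g_j+o_j$ for each $o_j\in\{1,\ldots,\ell\}$,
contributing $q^{o_j}Y_j$.
\end{itemize}
The states decide whether $\nu$ is a snake, that is, whether
$k_j-g_j\leq k_{j-1}$ for all $j>1$. In \eqref{eq.bk}, the $j$-th entry of
$k+x-wx$ is
\[
k_j+\sum_{j<i\leq w(j)}(g_i+1)\quad\text{if }w(j)\geq j,\qquad
k_j-g_j-1-\sum_{w(j)<i<j}(g_i+1)\quad\text{if }w(j)<j.
\]
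If the sum contains a wide $i$, then the first expression is $\geq\ell$ and the
second is negative. Hence the states and the non-wide labels determine which
terms of \eqref{eq.bk} have a negative entry, and the truncated entries of all
other terms. They therefore determine $c_{(p,\tau),\mu}^\nu$. Summing over all
words of four states proves (a).

\textbf{(b)} Now only permutations with $w(j)\geq j-1$ for all $j$ contribute.
Such a $w$ is determined by $D=\{j\mid w(j)=j-1\}$ and has sign $(-1)^{|D|}$.
It contributes only if all $j\in D$ are high. Its $j$-th truncated entry is
then $o_j-1$ if $j\in D$; it is $\ell$ if $j\notin D$ and $j+1\in D$; and it is
$\min\{k_j,\ell\}$ otherwise. This rule and the snake condition make sense for
any word of states indexed by $\Z/4$ that is not entirely high, and they are
invariant under rotation. Sum over all these words, treating $Y_1,\ldots,Y_4$
as indeterminates. The result is rotation-invariant, and $G_J$ is its
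coefficient at $\prod_{j\in J}Y_j$. This proves (b).
\end{proof}

\begin{proposition}\label{prop.exc}
Snakes of type (G6) are good.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.exc}]
Let $\lambda=(a+2,2,1,0)$. If $\mu$ has a zero label, then $\mu$ or $\mu^\vee$
has type (G2) or (G3). So $\mu$ is good, and
$\M(\lambda,\mu)=\M(\lambda,\mu^\vee)$. Otherwise all indices are wide for
$\tau=(2,1,0)$. By Lemma \ref{lem.long}, each $M_\phi(\lambda,\mu)$ is then
invariant under exchanging $g_2$ and $g_4$.
\end{proof}

\section{Tests for goodness}\label{sec.tests}

\subsection{Blocks}

A \emph{block tuple} $\bs=\sigma^1|\cdots|\sigma^r$ is a list of snakes of
total length $n$. It indexes an irreducible module $V(\bs)$ over a
block-diagonal subgroup $H\subseteq\GL_n$. We write $\bullet$ for a block of
length $1$ and $[j]$ for a block of length $2$ with label $j$. We call $\bs$
\emph{balanced} if the labels of each block form a palindrome.

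Define $\M(\lambda,\bs)$ and $M_\phi(\lambda,\bs)$ from the multiplicities in
the $H$-module $V(\lambda)\otimes V(\bs)$. They are invariant under shifting
and permuting blocks. If $\lambda$ has range $L$, then $E_i^{L+1}=0$ on
$V(\lambda)$. By \eqref{eq.prv}, we thus have $\M(\lambda,\bs)=\M(\lambda,\mu)$
whenever $\mu$ is a concatenation of shifted blocks with labels $\geq L$ at the
junctions. In particular, \emph{if $\lambda$ is good, then $\M(\lambda,\bs)$ is
unchanged by dualizing all blocks, or by dualizing $\lambda$.}

\begin{lemma}\label{lem.peel}
Let $\lambda$ have range $L$ and interior $\kappa$, and let $j\in\N$. Then
\[
M_\phi(\lambda,\bullet|\bullet|\bs)-M_\phi(\lambda,[j]|\bs)=
\begin{cases}0,&\text{if }j\geq L;\\ M_\phi(\kappa,\bs),&\text{if }j=L-1.\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.peel}]
Use \eqref{eq.prv}. The first case is clear. For $L\geq1$, the operator $E_1^L$
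is injective on the weight spaces with
$(\beta_1,\beta_2)=(\lambda_n,\lambda_1)$ and zero on all others. By the
branching rule, the former add up to the $\GL_{n-2}$-module $V(\kappa)$.
\end{proof}

\begin{corollary}\label{cor.peel}
\textbf{(a)} The interior of a good snake is good.

\textbf{(b)} Let $\alpha,\gamma\in\Z^N$ be snakes with
$M_{\phi_0}(\alpha,\bs)=M_{\phi_0}(\gamma,\bs)$ for all balanced $\bs$. Then
$\alpha_i-\alpha_{N+1-i}=\gamma_i-\gamma_{N+1-i}$ for all $i$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor.peel}]
Part (a) is trivial for range $0$ and follows from the case $j=L-1$ otherwise.
In (b), Lemma \ref{lem.peel} shows that $\alpha$ and $\gamma$ have the same
range, because $M_{\phi_0}$ is always positive. If this range is positive, the
lemma also shows that their interiors satisfy the hypothesis, and we use
induction.
\end{proof}

\subsection{A block of length three}

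\begin{convention}
From now on, $n\geq4$, and $\lambda$ is a snake with $\lambda_1=L$,
$\lambda_n=0$, labels $a_1,\ldots,a_{n-1}$ and interior $\kappa$. We let $\bs$
be a balanced block tuple of total length $n-3$, with subgroup $H$.
\end{convention}

For each irreducible $H$-module $Z$, consider the $\GL_3$-module
\[
U=U_Z=\operatorname{Hom}_H(Z,V(\lambda)\otimes V(\bs)).
\]
Its weights lie in $\{0,\ldots,L\}^3$ and all have the same sum, which we call
$L+S$. Put $T=L-S$ and
\[
K_{i,j}=\dim U_{(L-i,\,j,\,S+i-j)},\qquad B_i=K_{i,0},\qquad C_v=K_{0,v},
\qquad f=K_{0,0}.
\]
The sequences $B_0,\ldots,B_T$ and $C_0,\ldots,C_S$ are symmetric and unimodal,
being dimensions along root strings, and all other $B_i$ and $C_v$ vanish. For
$1\leq m\leq L-1$, define
\begin{gather*}
\Phi(A,B,C)=\phi(A)-\phi(A-B)-\phi(A-C)+\phi(A-B-C),\\
I_m(Z)=\sum_{i+v=m}\Phi(K_{i,m},B_i,C_v),\qquad
\Delta_m=\sum_Z\bigl(I_m(Z)-I_{L-m}(Z)\bigr).
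\end{gather*}
Terms with $B_iC_v=0$ vanish. Substituting $(T-i,S-v)$ for $(i,v)$ and
permuting the entries of the weights, we get
\begin{equation}\label{eq.flip}
I_{L-m}(Z)=\sum_{i+v=m}\Phi(K_{m,v},B_i,C_v).
\end{equation}

A term $\Phi(A,B,C)$ of $I_m(Z)$ with $BC>0$ is called \emph{inner} if $i>0$
and $v<S$, and \emph{outer} otherwise. For an outer term, permuting entries
gives $A=B$ and $C=f$ if $v=S$, and it gives $A=C$ and $B=f$ if $i=0$. There is
exactly one outer term if $f>0$, and there is none if $f=0$.

\begin{lemma}\label{lem.three}
Let $m,m'\geq1$ and $m+m'\geq L$. Then
\[
M_\phi(\lambda,[m-1,m'-1]|\bs)-M_\phi(\lambda,[m'-1,m-1]|\bs)=
\begin{cases}0,&\text{if }m+m'>L;\\ \Delta_m,&\text{if }m+m'=L.\end{cases}
\]
In particular, all $\Delta_m$ vanish if $\lambda$ is good. For an inner term of
$I_m(Z)$, the number $A-B-C$ is a multiplicity in $U\otimes V([m-1,L-m-1])$.
\end{lemma}

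\begin{proof}[Proof of Lemma \ref{lem.three}]
First suppose that $\phi$ vanishes on negative integers. Fix $Z$. For
$\beta\in\Z^3$, let $A,B,C$ be the dimensions of the weight spaces of $U$ at
$\beta$, $\beta+(m,-m,0)$ and $\beta+(0,m',-m')$. Let $c_\beta$ be the dimension
of the common kernel of $E_1^m$ and $E_2^{m'}$ on $U_\beta$. By \eqref{eq.prv},
we must sum $\phi(c_\beta)$ over all $\beta$. The sum of
\begin{equation}\label{eq.pairs}
\phi(A-B)+\phi(A-C)-\phi(A)
\end{equation}
over all $\beta$ is symmetric in $m$ and $m'$, since the two simple roots are
conjugate. By $\mathfrak{sl}_2$-theory, $E_1^m$ and $E_2^{m'}$ have maximal rank
on $U_\beta$. So $\phi(c_\beta)$ equals \eqref{eq.pairs} whenever $BC=0$.

If $BC>0$, then $m\leq\beta_2\leq L-m'$. This settles the case $m+m'>L$. For
$m+m'=L$, it forces $\beta=(S-v,m,L-i)$ with $i+v=m$, and then
$(A,B,C)=(K_{i,m},B_i,C_v)$. Take $x=(L,m',0)$ in \eqref{eq.bk}, so that
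$\beta+x=(L+S-v,L,L-i)$. For an outer term this tuple is not strictly
decreasing, so $c_\beta=0$, while $A-B-C=-f$. For an inner term, the
permutations that move $L$ to the last position or $0$ to the first produce an
entry outside $\{0,\ldots,L\}$, so $c_\beta=A-B-C$. In both cases
$\phi(c_\beta)$ exceeds \eqref{eq.pairs} by $\Phi(A,B,C)$, as required.

For general $\phi$, the only negative argument in a term with $BC>0$ is the
$-f$ of the outer term. It occurs once in $I_m(Z)$ and once in $I_{L-m}(Z)$, and
cancels.
\end{proof}

For $\phi=\phi_0$, an inner term equals $-\one(A=B+C)$ and an outer term equals
$\one(B=C)$. For $\phi=\phi_3$, we have $\Phi(A,B,C)=3BC(2A-B-C)$, so
\eqref{eq.flip} gives
\begin{equation}\label{eq.cube}
\Delta_m=6\sum_Z\sum_{i+v=m}B_iC_v\,(K_{i,m}-K_{m,v}).
\end{equation}

For $i,j\in\{0,1\}$, let $n_{ij}=n_{ij}(Z)$ be the multiplicity in $U$ of the
module with highest weight $\pi_{ij}=(L-i,S+i-j,j)$. It is $0$ if $\pi_{ij}$ is
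not a snake.

\begin{lemma}\label{lem.one}
Let $L\geq2$. With sums over all $Z$ with $1\leq S\leq L-1$, we have
\begin{align}
\Delta_1&=\sum_Z\one(n_{00}n_{11}>0)\bigl(\one(n_{01}=0)-\one(n_{10}=0)\bigr)
&&\text{for }\phi=\phi_0,\label{eq.one0}\\
\Delta_1&=6\sum_Zn_{00}n_{11}(n_{10}-n_{01})
&&\text{for }\phi=\phi_3.\label{eq.one3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.one}]
If $f=0$, then $I_1=I_{L-1}=0$. If $S=0$, then $C_1=0$ and $K_{1,1}=B_1$. If
$S=L$, then $B_1=0$ and $K_{1,1}=C_1$. In both cases $I_1=I_{L-1}$ by
\eqref{eq.flip}. Otherwise, the weight multiplicities of $\GL_3$ give
\[
f=n_{00},\qquad B_1=f+n_{10},\qquad C_1=f+n_{01},\qquad K_{1,1}=B_1+C_1+n_{11}.
\]
Now \eqref{eq.one3} follows from \eqref{eq.cube}. For $\phi_0$ and $f>0$, we
get $I_1=\one(n_{01}=0)-\one(n_{01}=n_{11}=0)$, and $I_{L-1}$ is the same
expression with $n_{10}$ in place of $n_{01}$.
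\end{proof}

\subsection{The zero block}

Let $\bs$ be the single block $0^{n-3}$. Then $Z=V(\chi)$ for a snake $\chi$,
and $U=U_\chi$ has character $s_{\lambda/\chi}(x_1,x_2,x_3)$. For any other
$\bs$, the module $U_Z$ is the direct sum of the $U_\chi$, each taken as often
as $Z$ occurs in $V(\chi)\otimes V(\bs)$.

For $\chi\prec\kappa$, define
\[
t_0=a_1,\qquad t_l=\chi_l-\lambda_{l+2},\quad u_l=\lambda_{l+1}-\chi_l
\quad(1\leq l\leq n-3),\qquad u_{n-2}=a_{n-1},
\]
and set all other $t_l$ and $u_l$ to $0$. Thus $\chi$ amounts to a choice of
decompositions $a_{l+1}=t_l+u_l$ for $1\leq l\leq n-3$. Let $h$ and $h'$ be the
numbers of nonzero $t_l$ and of nonzero $u_l$, respectively.

\begin{lemma}\label{lem.zero}
If $U_\chi$ has some $B_iC_v>0$, then $\chi\prec\kappa$. For $\chi\prec\kappa$,
we have $T=\sum_lt_l$, $S=\sum_lu_l$, $f=1$, and
\[
\sum_iB_iz^i=\prod_l(1+z+\cdots+z^{t_l}),\qquad
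\sum_vC_vz^v=\prod_l(1+z+\cdots+z^{u_l}).
\]
If moreover $S,T\geq1$, then $n_{10}=h-1$ and $n_{01}=h'-1$, and $n_{11}$ is the
number of pairs $(k,l)$ with $t_k>0$, $u_l>0$ and $l\notin\{k,k+1\}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.zero}]
If $B_iC_v>0$, then each of the $L$ columns of $\lambda/\chi$ has length $1$ or
$2$, which means $\chi\prec\kappa$. From left to right, row $l+1$ then consists
of $u_{l+1}$ upper cells of columns of length $2$, then $t_l$ columns of length
$1$, then $u_l$ lower cells. A tableau counted by $B_i$ uses two letters, and
only the columns of length $1$ offer a choice. In a tableau counted by $C_v$,
every column starts with $1$, and only the lower cells offer a choice. This
proves the product formulas. In particular, $B_1=h$ and $C_1=h'$.

In a tableau of content $(L-1,1,S)$, exactly one column lacks a $1$. Say its
top cell lies in row $k+1$; the position of the $1$'s is then determined. If
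$t_k=0$, then $u_{k+1}>0$, and the letter $2$ must go into this top cell. If
$t_k>0$, the cells not containing $1$ form a horizontal strip with
$h'+\one(u_k=0)$ nonempty rows, and the $2$ can start any of them. Hence
\[
K_{1,1}=h'-\#\{k\mid t_ku_{k+1}>0\}+hh'+h-\#\{k\mid t_ku_k>0\}.
\]
Subtracting $B_1+C_1=h+h'$ gives $n_{11}$.
\end{proof}

\section{Proof of the main theorem}

We distinguish three cases, according to how many of the labels $a_1$ and
$a_{n-1}$ vanish. Unless stated otherwise, we take $\phi=\phi_0$ and
$\bs=0^{n-3}$. For this choice, \eqref{eq.one0} becomes
\begin{equation}\label{eq.simple}
\Delta_1=\#\{\chi\prec\kappa\mid n_{11}>0,\ h'=1\}
-\#\{\chi\prec\kappa\mid n_{11}>0,\ h=1\}.
\end{equation}

\subsection{One outer label vanishes}

\begin{proposition}\label{prop.I}
If $\lambda$ is good and $a_1>0=a_{n-1}$, then $\lambda$ has type (G3) or (G5).
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.I}]
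Suppose that $\lambda$ is not of type (G3), so that $a_{r+1}>0$ for some
$r\geq2$. Exactly one $\chi$ has $h=1$, and the pair $(0,r)$ shows that it has
$n_{11}>0$. Exactly $a_2+\cdots+a_{n-2}$ choices of $\chi$ have $h'=1$. All of
them have $n_{11}>0$: if $u_l>0$, use the pair $(0,l)$ for $l\geq2$ and the pair
$(r,1)$ for $l=1$. By \eqref{eq.simple}, we get $a_2+\cdots+a_{n-2}=1$, so
$\lambda$ is a hook.
\end{proof}

\subsection{Neither outer label vanishes}

\begin{proposition}\label{prop.II}
If $\lambda$ is good and $a_1\geq a_{n-1}\geq1$, then $\lambda$ has type (G1),
(G2) or (G6).
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.II}]
Write $a=a_1$ and $c=a_{n-1}$. Every $\chi\prec\kappa$ has $c\leq S\leq L-a$,
and it has $n_{11}>0$ because of the pair $(0,n-2)$.

\medskip\noindent\textit{Step 1: The labels of $\kappa$ form a palindrome.}
Let $\bs$ be any balanced tuple, and let $n_{00}(Z)>0$. Then $Z$ occurs in
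$V(\chi)\otimes V(\bs)$ for some $\chi\prec\kappa$, so $n_{11}(Z)>0$. Also
$n_{10}(Z)\geq n_{10}(\chi)>0$ unless $S=L-a$, which means that
$\chi=\kappa^-:=(\lambda_3,\ldots,\lambda_{n-1})$. Likewise $n_{01}(Z)>0$ unless
$S=c$, which means that $\chi=\kappa^+:=(\lambda_2,\ldots,\lambda_{n-2})$. In
these two exceptional cases we have $n_{10}(Z)=0$ and $n_{01}(Z)=0$,
respectively, because every $\GL_3$-constituent $V(\pi)$ of $V(\lambda)$
satisfies $c\leq\pi_2\leq L-a$. Thus \eqref{eq.one0} reads
\[
0=\Delta_1=M_{\phi_0}(\kappa^+,\bs)-M_{\phi_0}(\kappa^-,\bs).
\]
Corollary \ref{cor.peel} (b) gives
$\lambda_{i+1}-\lambda_{n-1-i}=\lambda_{i+2}-\lambda_{n-i}$, that is,
$a_{i+1}=a_{n-1-i}$, for $1\leq i\leq n-3$.

Let $d$ be the number of nonzero labels of $\kappa$. If $a=c$ or $d=0$, we are
done. So assume that $a>c$ and $d\geq1$, and put $m=c+1$.

\medskip\noindent\textit{Step 2: We have $d=1$.}
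Return to $\bs=0^{n-3}$. Consider an inner term of any $I_j(\chi)$. Its weight
$(S-v,j,L-i)$ has all entries in $\{1,\ldots,L-1\}$. So the summand
$V(\pi_{11})$ of $U_\chi$ contributes positively to $A$, and nothing to $B$ or
$C$. The other summands contribute nonnegatively to the multiplicity $A-B-C$.
Hence all inner terms vanish, and
\[
I_j(\chi)=\begin{cases}\one(B_{j-S}=1),&\text{if }S\leq j;\\
\one(C_j=1),&\text{if }S>j.\end{cases}
\]
By Lemma \ref{lem.zero}, $B_i=1$ for $0<i<T$ holds only if $h=1$, and $C_v=1$
for $0<v<S$ holds only if $h'=1$.

Take $j=m$. The $d$ snakes $\chi$ with $S=m$ contribute $1$ each. The one with
$S=c$ has $B_1=d+1$, and those with $S>m$ have $h'\geq2$. So
$\sum_\chi I_m(\chi)=d$. Now take $j=L-m$. Then $S\leq j$ for all $\chi$, and
$B_{j-S}=B_{T-m}=B_m$. If $h=1$, then $B_m=1$. If $h\geq2$, then $T>a\geq m$, so
$B_m\geq2$. Thus $\sum_\chi I_{L-m}(\chi)=1$, and $0=\Delta_m=d-1$.

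By Steps 1 and 2, we have $\lambda=[a,0^k,b,0^k,c]$ with $b\geq1$ and $n=2k+4$.

\medskip\noindent\textit{Step 3: We have $k=0$.}
Assume that $k\geq1$, and shift $\lambda$ to $(a+b,b^{k+1},0^{k+1},-c)$. Let
$\tau=(2,1,0^{n-3})$. The multiset $\M(\lambda,\bullet|\tau)$ consists of the
nonzero numbers $m_\nu=\sum_{\eta\prec\lambda}c_{\eta,\tau}^\nu$. We claim that
it contains $7$ exactly $a+b-2$ times. For $\lambda^\vee$ the count is then
$c+b-2$, which contradicts goodness.

The snakes $\eta\prec\lambda$ are the
$(b+\epsilon_1,\,b^k,\,\epsilon_2,\,0^k,\,-c+\epsilon_3)$ with
$0\leq\epsilon_1\leq a$, $0\leq\epsilon_2\leq b$ and $0\leq\epsilon_3\leq c$.
Call the rows containing an $\epsilon_j$ \emph{movable}. When $\nu/\eta$ has
three cells, $c_{\eta,\tau}^\nu$ is $2$ if they lie in distinct rows and
distinct columns, $0$ if they lie in one row or one column, and $1$ otherwise.
Fix $\nu$, and let $r_1,r_2,r_3$ be the numbers of cells in the movable rows.
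Their sum $r$ depends only on $\nu$, and otherwise each $r_j$ is only confined
to an interval.

If $r\leq1$, there are at most three triples, so $m_\nu\leq6$. If $r=3$, the
movable rows share no column, and all triples together would contribute $8$.
Excluding the value $0$ or $2$ for some $r_j$ loses at least $2$, so
$m_\nu\neq7$.

Let $r=2$. The six triples contribute at most $3\cdot2+3\cdot1=9$, and
excluding the value $0$ or $1$ for some $r_j$ loses at least $4$. So $m_\nu=7$
requires the movable entries of $\nu$ to be $b+e_1$, $e_2$, $-c+e_3$ with
$1\leq e_1\leq a$, $1\leq e_2\leq b$ and $1\leq e_3\leq c$. Since $\nu$ is a
snake, the remaining cell lies in the row just below the $j$-th movable row,
where $j\in\{1,2\}$. If $e_j=1$, then $r_j=2$ is excluded and $r_j=1$ puts two
cells in one column, so $m_\nu\leq6$. If $e_j\geq2$, then
$m_\nu=9-\#\{i\mid e_i=1\}$. Hence $m_\nu=7$ occurs $a-1$ times for $j=1$ and
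$b-1$ times for $j=2$, as claimed.

\medskip\noindent\textit{Step 4: We have $b=1$.}
We show that any $\lambda=[a,b,c]$ with $a>c\geq1$ and $b\geq2$ satisfies
\begin{equation}\label{eq.neg}
\Delta_m<0\qquad\text{for }m=c+1,\ \phi=\phi_3,\ \bs=\bullet.
\end{equation}
Write $t=t_1$ and $u=u_1$, so that $t+u=b$ and $S=c+u$. By the branching rule,
$U$ is the direct sum of the $V(L-i',S+i'-j',j')$ with $0\leq i'\leq a$,
$0\leq j'\leq c$ and $-u\leq i'-j'\leq t$. For $0\leq i,j\leq m$, put
\[
R_{i,j}=\#\{(i',j')\mid0\leq i'\leq i,\ 0\leq j'\leq j,\ -u\leq i'-j'\leq t\},
\qquad K^\circ_{i,j}=\sum_{r=0}^{\min\{i,j\}}R_{i-r,j-r}.
\]
The difference $K_{i,j}-K_{i-1,j-1}$ is the multiplicity of the $\GL_2$-module
$V(L-i,j)$ in $U$. For $j\leq c$ it equals $R_{i,j}$. For $j=m$ we also need
$j'<m$ and $i'-j'>-u$, which removes one pair for each $i'$. Therefore
\[
K_{i,j}=K^\circ_{i,j}-(i+1)\,\one(j=m),\qquad
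K^\circ_{i,0}=\min\{i,t\}+1,\qquad K^\circ_{0,v}=\min\{v,u\}+1.
\]
Exchanging $t$ and $u$ transposes $K^\circ$. So the right side of
\eqref{eq.cube} would vanish with $K^\circ$ in place of $K$. Collecting the
corrections, we obtain
\[
\frac{\Delta_m}{6}=\sum_{t+u=b}\Bigl(K^\circ_{m,m}+m\min\{m,u\}
-\sum_{i+v=m}(i+1)K^\circ_{i,0}K^\circ_{0,v}\Bigr).
\]
Put $w_j=\max\{b+1-j,0\}$. Summed over $t+u=b$, the quantities $R_{r,r}$,
$\min\{m,u\}$ and $K^\circ_{i,0}K^\circ_{0,v}$ become
\[
\sum_{0\leq x,y\leq r}w_{|x-y|},\qquad\sum_{j=1}^mw_j,\qquad
\sum_{0\leq x\leq i,\ 0\leq y\leq v}w_{x+y}.
\]
Hence $\Delta_m=6\sum_{j=0}^m\gamma_jw_j$, where $\gamma_0=0$ and
\[
\gamma_j=r(r+1)+m-\tfrac12(m+2)(j+1)r\qquad\text{with }r=m+1-j,\ j\geq1.
\]
We have $\gamma_1=0$. For $j\geq2$, the subtracted term is at least
$\frac32(m+2)r$. The rest equals $m+2$ if $r=1$, and it is at most $\frac32mr$
if $2\leq r\leq m-1$. So $\gamma_j<0$ for $2\leq j\leq m$. Since $m\geq2$ and
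$w_2>0$, this proves \eqref{eq.neg}.

\medskip\noindent\textit{Step 5: We have $c=1$.}
Here $\lambda=[a,1,c]$ plays the role of $\mu$ in Lemma \ref{lem.long}. Take
$\tau=(3,1,0)$, $\phi=\phi_3$ and $G=G_{\{4\}}-G_{\{2\}}$. For all $a',c'\geq2$
and $p\geq5$, the difference
\begin{equation}\label{eq.diff}
M_\phi((p,\tau),[a',1,c'])-M_\phi((p,\tau),[c',1,a'])
\end{equation}
is the coefficient of $q^{p+4}$ in $(q^{c'}-q^{a'})G(q)$. Choose $c'\geq9$,
$a'>c'+7$ and $p\leq c'+3$. The label $a'$ then separates two blocks, so Lemma
\ref{lem.three} applies to the snake $(p,\tau)$, with $(2,c'+1)$ in the role of
$(m,m')$. It shows that \eqref{eq.diff} vanishes for $p<c'+3$. For $p=c'+3$ we
have $(p,\tau)=[c',2,1]$, and \eqref{eq.diff} is nonzero by \eqref{eq.neg}. So
the lowest term of $G$ has degree $7$. If $c\geq2$, it follows that
\eqref{eq.diff} is nonzero for $(a',c',p)=(a,c,c+3)$, and $\lambda$ is not good.
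Thus $\lambda=[a,1,1]$.
\end{proof}

\subsection{Both outer labels vanish}

\begin{proposition}\label{prop.III}
None of the following snakes is good:
\begin{enumerate}
\item[\textbf{(a)}] $b\omega_2+b'\omega_3$ with $n\geq5$ and distinct
$b,b'\geq1$;
\item[\textbf{(b)}] $[0,b,1,1,0]$ with $b\geq2$;
\item[\textbf{(c)}] $b\omega_2+b'\omega_{n-2}$ with $n\geq6$ and distinct
$b,b'\geq1$;
\item[\textbf{(d)}] $b\omega_2+b\omega_3$ with $n\geq6$ and $b\geq2$, and
$L\omega_3$ with $n\geq7$ and $L\geq3$;
\item[\textbf{(e)}] $b\omega_2+\omega_{k+2}$ with $b,k\geq2$ and $n\geq k+5$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.III}]
In each case we show that $\Delta_1\neq0$ for suitable $\phi$ and $\bs$.

\textbf{(a)} Here $n_{11}>0$ means $u_1t_2>0$, so \eqref{eq.simple} gives
$\Delta_1=b-b'$.

\textbf{(b)} Take $\phi=\phi_3$, so that $\Delta_1=6\sum_\chi n_{11}(h-h')$ by
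\eqref{eq.one3}. The terms with $t_1\in\{0,b\}$ add up to the corresponding sum
for the good snake $[0,1,1,1,0]$, which is $0$. For each other $t_1$, the choice
$t_2=t_3=1$ has $(n_{11},h-h')=(2,2)$, the choice $t_2=t_3=0$ has
$(n_{11},h-h')=(1,-2)$, and the other two choices have $h=h'$. So
$\Delta_1=12(b-1)$.

\textbf{(c)} Take $\bs=\bullet|0^{n-4}$. For given $S$, the module $Z$ is
determined by its highest weight $\theta$ for $\GL_{n-4}$. We have
$n_{ij}(Z)>0$ if and only if $\theta\prec\chi$ for some $\chi$ with the same $S$
and with $n_{ij}(\chi)>0$. To list these snakes, shift $\lambda$ to
$(b,b,0^{n-4},-b',-b')$, and write $\langle t,u\rangle=(t,0,\ldots,0,-u)$.

The $\chi\prec\kappa$ are the $\langle t,u\rangle$ with $0\leq t\leq b$ and
$0\leq u\leq b'$, and they have $S=b-t+u$. If $1\leq S\leq L-1$, then $tu>0$ or
$(b-t)(b'-u)>0$, so $n_{11}(\chi)>0$. Hence $\Delta_1=D_{01}-D_{10}$, where
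$D_{ij}$ counts the $Z$ with $1\leq S\leq L-1$ and $n_{00}>0=n_{ij}$.

For any $\chi$, the branching rule shows that $B_1$ counts the $\zeta$ among
$(b,1,0^{n-5},-b')$ and $(b,0^{n-4},1-b')$ with $\chi\prec\zeta$. Recall that
$n_{10}=B_1-f$. So the $\chi$ with $n_{10}>0$ are the $\langle t,u\rangle$ with
$1\leq t\leq b$ and $0\leq u<b'$, and the $(t,1,0^{n-6},-u)$ with
$1\leq t\leq b$ and $0\leq u\leq b'$.

If $S<b'$, every $\theta$ with $n_{00}>0$ satisfies
$\theta\prec\langle b,S\rangle$, and thus has $n_{10}>0$. If $S\geq b'$, then
$1\leq T\leq b$, and the $\theta$ with $n_{00}>0$ are the $\langle t,u\rangle$
with $0\leq t\leq T$ and $0\leq u\leq b'$. For $T=1$, all $2(b'+1)$ of them have
$n_{10}=0$. For $T\geq2$, those with $n_{10}>0$ are the ones that interlace
$\langle T-1,b'-1\rangle$ or $(T-1,1,0^{n-6},-b')$. This leaves out
$\langle0,b'\rangle$ and the $b'+1$ snakes with $t=T$. Therefore
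\[
D_{10}=2(b'+1)+(b-1)(b'+2)=bb'+2b+b'.
\]
By duality, $D_{01}=bb'+2b'+b$. So $\Delta_1=b'-b$.

\medskip
For (d) and (e), let $\bs$ consist of $N=n-3$ blocks of length $1$. Then $Z$ is
a vector in $\Z^N$, and $n_{ij}(Z)>0$ exactly when $Z$ lies in the set $P_{ij}$
of exponents of $s_{\lambda/\pi_{ij}}(x_1,\ldots,x_N)$. Thus
\begin{equation}\label{eq.free}
\Delta_1=\sum_{S=1}^{L-2}|P_{00}\cap P_{11}\cap P_{10}|
-\sum_{S=2}^{L-1}|P_{00}\cap P_{11}\cap P_{01}|.
\end{equation}
For a partition $\theta$, let $P(\theta)$ be the set of all vectors in $\N^N$
of sum $|\theta|$ whose decreasing rearrangement is dominated by $\theta$. A
skew Schur function has a unique dominance-largest constituent $s_\theta$, where
$\theta$ has the same column lengths as the skew shape
\cite[Proposition 3.1]{McN08}. Its set of exponents is therefore $P(\theta)$.
Moving a cell from a column of length $p$ to a column of length $p'$ weakly
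shrinks this set if $p\leq p'+1$, and weakly enlarges it if $p\geq p'+1$.

Column $j$ of $\lambda/\pi_{00}$ has length $\lambda'_j-1-\one(j\leq S)$. From
these column lengths, we obtain those for $\pi_{11}$ by moving a cell from
column $1$ to column $L$. For $\pi_{10}$ the cell moves from column $S+1$ to
column $L$, and for $\pi_{01}$ it moves from column $1$ to column $S$.

\textbf{(d)} Here $\lambda'_1=3$ and all $\lambda'_j\in\{2,3\}$. We reach
$\pi_{11}$ from $\pi_{00}$ or $\pi_{10}$ by moving a cell out of a column of
length $1$. We reach it from $\pi_{01}$ by moving a cell from a column of length
$\leq2$ to a nonempty one. So each intersection in \eqref{eq.free} is $P_{11}$,
and only the terms $S=1$ and $S=L-1$ survive.

For $\lambda=b\omega_2+b\omega_3$, this gives $\Delta_1=|P(2b-1,b)|-|P(b,1)|$.
Translation by $(b-1,b-1,0^{N-2})$ embeds $P(b,1)$ in $P(2b-1,b)$ and misses
$(0,b,2b-1,0^{N-3})$. So $\Delta_1>0$.

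For $\lambda=L\omega_3$, it gives $\Delta_1=|P(L-1,L-1,1)|-|P(L-1,1,1)|$. Both
sets consist of vectors with at least three nonzero entries. On a fixed support
of size $r\geq3$, they are counted by the coefficients of $z^{2L-1}$ and
$z^{L+1}$ in $(z+\cdots+z^{L-1})^r$. This polynomial is symmetric and unimodal
about $rL/2\geq3L/2$, so the first coefficient is at least the second. For
$r=4$ it is larger, since the coefficients increase strictly from degree $4$ to
degree $2L$. As $N\geq4$, we get $\Delta_1>0$.

\textbf{(e)} Here $L=b+1$. The shape $\lambda/\pi_{00}$ has one column of
length $k$, then $S-1$ empty columns, then $L-S$ columns of length $1$. So
$P_{11}$ and $P_{01}$ contain $P_{00}=P(L-S+1,1^{k-1})$, which in turn contains
$P_{10}=P(L-S,2,1^{k-2})$. Hence
\[
\Delta_1=\sum_{e=2}^b\bigl(|P(e,2,1^{k-2})|-|P(e,1^{k-1})|\bigr).
\]
Both sets consist of vectors with support of size $r\geq k$. On a fixed
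support, they have $\binom{e+k-1}{r-1}-k\,\one(r=k)$ and $\binom{e+k-2}{r-1}$
elements. The $e$-th summand is thus
\[
\sum_{r\geq k}\binom Nr\binom{e+k-2}{r-2}-k\binom Nk.
\]
For $k\geq3$ this is positive, since $\binom{e+k-2}{k-2}\geq\binom k2\geq k$ and
$N>k$. For $k=2$ it is at least $2\binom N3-\binom N2$, which is positive since
$N\geq4$.
\end{proof}

\subsection{The finale}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The listed snakes are good by \cite[Theorem 2.3]{Gri21} and Propositions
\ref{prop.two}, \ref{prop.hook} and \ref{prop.exc}. We prove the converse by
induction on $n$. For $n\leq3$, every snake has type (G1) or (G2). Let $n\geq4$
and let $\lambda$ be good. If $a_1$ or $a_{n-1}$ is positive, then Proposition
\ref{prop.I} or \ref{prop.II} applies to $\lambda$ or to $\lambda^\vee$.

So let $a_1=a_{n-1}=0$. The interior $\kappa$ is good by Corollary
\ref{cor.peel} (a). After dualizing if necessary, it therefore has one of the
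types (G1)--(G6). If it has type (G1) or (G4), then so does $\lambda$.
Otherwise, suppose that $\lambda$ is not on the list. Up to duality, $\lambda$
then appears in Proposition \ref{prop.III}:
\begin{itemize}
\item in (a) or (c), if $\kappa$ has type (G2);
\item in (a) or (d), if $\kappa$ has type (G3);
\item in (a), (c) or (e), if $\kappa$ has type (G5);
\item in (b), if $\kappa$ has type (G6).
\end{itemize}
This contradicts the goodness of $\lambda$.
\end{proof}

\section{Final remarks}

\subsection{Fusion coefficients}

The parameter $k$ in Lemma \ref{lem.cyl} can be read as a level. Let $N=n\geq3$.
In the fusion ring of $\widehat{\mathfrak{sl}}_n$ at level $k$, multiplication
by $h_r$ with $0\leq r\leq k$ sends $\mu$ to the sum of all $\nu\rh\mu$ with
$|\nu|-|\mu|=r$ \cite[Proposition 2.6]{GW90}. This also holds for $r=k+1$, where
both sides vanish. Multiplication by a dual module is the transposed operator.
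The first paragraph of the proof of Proposition \ref{prop.two} thus shows that,
for $\lambda=(p,q,0^{n-2})$ with $p\leq k$, the map $\psi_\mu$ matches the
level-$k$ fusion coefficients of $(\lambda,\mu)$ with those of
$(\lambda^\vee,\mu)$. For $n=3$ every weight has this form. So we recover the
theorem of Coquereaux and Zuber on $\widehat{\mathfrak{su}}(3)_k$ \cite{CZ16},
with an explicit piecewise-linear bijection.

\subsection{Counting components only}

\begin{question}
For which $\lambda$ do $V(\lambda)\otimes V(\mu)$ and
$V(\lambda^\vee)\otimes V(\mu)$ have the same number of distinct components for
all $\mu$?
\end{question}

Most of our tests use only this number, namely $M_{\phi_0}$. The exceptions are
Steps 3--5 in the proof of Proposition \ref{prop.II}, and Proposition
\ref{prop.III} (b). For $n=4$, Coquereaux and Zuber conjecture that all
$\lambda$ qualify, even at finite level \cite[Conjecture 1]{CZ16}. We do not
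settle this.

\end{document}
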